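\documentclass[centertags]{article}

\usepackage{amsmath,amsthm,amssymb}

\title{Groups of diffeomorphisms of one-manifolds:\\
the regularity threshold for intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\maketitle

\begin{abstract}
Navas proved that groups of intermediate growth act faithfully on the
interval by $C^1$ diffeomorphisms, but never by $C^{1+\alpha}$
diffeomorphisms. We determine exactly which moduli of continuity for the
derivative allow such an action. Every modulus which dominates all
H\"older moduli does, while some non-H\"older moduli do not. We also
identify the groups of subexponential growth that act with every allowed
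modulus.
\end{abstract}

\section{Introduction}

A finitely generated linear group has either polynomial or exponential
growth. We ask how much smoothness is needed for the same alternative to
hold in groups of diffeomorphisms of $M$, where $M$ is the interval
$I=[0,1]$, the circle $S^1$ or the line $\R$. The answer will be a
necessary and sufficient condition on the modulus of continuity of the
derivative.

All maps are assumed to preserve orientation. A \emph{modulus} is a
continuous, concave, nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. In
particular $\omega(t)/t$ is nonincreasing. We write
\[
[\phi]_\omega=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{\omega(|x-y|)},
\]
and let $\Diff^{1,\omega}(M)$ be the group of $C^1$ diffeomorphisms $f$
for which $[\log Df]_\omega$ is finite on every compact interval. A
\emph{free subsemigroup} will always have two generators, so a group of
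subexponential growth contains none. The two ends of the range of moduli
were settled by Navas \cite{N1}.

\begin{theorem}[Navas]\label{thm:navas}
The Grigorchuk--Mach\`\i\ group, which has intermediate growth, embeds in
$\Diff^1(I)$. For $\alpha>0$, a finitely generated subgroup of
$\Diff^{1+\alpha}(I)$ without free subsemigroups is virtually nilpotent.
\end{theorem}

\noindent
{\bf Remark. } Navas's embedding comes with a logarithmic modulus. Kim,
Matte Bon, de la Salle and Triestino \cite{KMST} later embedded every
finitely generated left-orderable group of subexponential growth in
$\Diff^1(I)$. In \S4 of that paper they take up the question of how much
more than $C^1$ can be achieved, and derive a modulus from the growth of
orbits. In the other direction, we know of no earlier version of the
second half of Theorem~\ref{thm:navas} for a non-H\"older modulus.
\bigskip

Our main result closes the gap between the two halves. It involves the
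following condition on $\omega$.
\begin{equation}
\begin{gathered}
\text{For every $\beta>0$ and all sufficiently small $t>0$,}\\
\text{there is an $s\in[t,1]$ with }\ \omega(s)\ \ge\ s^{\beta}\log(1/t).
\end{gathered}
\tag{$*$}
\end{equation}

\begin{theorem}\label{thm:main}
Let $M=I$, $S^1$ or $\R$. For any modulus $\omega$ the following are
equivalent.
\begin{enumerate}
\item The modulus $\omega$ satisfies $(*)$.
\item $\Diff^{1,\omega}(M)$ contains the Grigorchuk--Mach\`\i\ group.
\item $\Diff^{1,\omega}(M)$ contains a finitely generated group of
intermediate growth.
\item $\Diff^{1,\omega}(M)$ contains a finitely generated group which has
no free subsemigroup and is not virtually nilpotent.
\end{enumerate}
\end{theorem}

Call $\omega$ \emph{weaker than H\"older} if $t^\alpha=o(\omega(t))$ as
$t\to0$ for every $\alpha>0$. Such a modulus satisfies $(*)$ with $s=t$.
An example is a modulus equal to $\exp(-(\log 1/t)^{0.99})$ near $0$.

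The threshold is nevertheless different from the H\"older one. Condition
$(*)$ says that $\omega$ must beat each power at a set of scales whose
gaps are less than exponentially long. In \S\ref{sec:examples} we give a
modulus which satisfies $(*)$ although $\omega(t)\le3\sqrt t$ along a
sequence $t\to0$. We also give moduli which violate $(*)$ although along a
sequence they exceed any modulus prescribed in advance.

Each direction of Theorem~\ref{thm:main} comes from a more precise
statement. Recall that a group is \emph{poly-$\Z$} if it has a finite
subnormal series with infinite cyclic factors.

\begin{theorem}\label{thm:exist}
Suppose $\omega$ satisfies $(*)$. Let $G$ be a finitely generated group in
which every nontrivial element survives in some virtually nilpotent,
poly-$\Z$ quotient. Then $G$ embeds in $\Diff^{1,\omega}(M)$.
\end{theorem}

This applies in particular to finitely generated residually torsion-free
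nilpotent groups, which Farb and Franks \cite{FF} embedded in
$\Diff^1(M)$.

\begin{theorem}\label{thm:rigid}
Suppose $\omega$ does not satisfy $(*)$. Then every finitely generated
subgroup of $\Diff^{1,\omega}(M)$ without free subsemigroups is virtually
nilpotent, and is solvable of derived length bounded in terms of $\omega$.
\end{theorem}

\bigskip
\noindent
{\bf Groups which reach the threshold. }
Not every left-orderable group of intermediate growth is as flexible as
the Grigorchuk--Mach\`\i\ group. In \S\ref{sec:which} we show that the
difference is algebraic.

\begin{theorem}\label{thm:which}
For a finitely generated group $G$ without free subsemigroups the
following are equivalent.
\begin{enumerate}
\item $G$ is residually poly-$\Z$.
\item $G$ embeds in $\Diff^{1,\omega}(I)$ for every $\omega$ satisfying
$(*)$.
\item $G$ embeds in $\Diff^{1,\omega}(I)$ for every $\omega$ weaker than
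H\"older.
\end{enumerate}
These conditions fail for some left-orderable group of intermediate
growth.
\end{theorem}

We do not know whether a single modulus serves for all left-orderable
groups of subexponential growth.

\section{Constructions}

This section contains the proof of Theorem~\ref{thm:exist}. Nearly all the
work goes into the actions of the virtually nilpotent quotients.

\subsection{Composing and gluing}

Since $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$, the chain
rule gives
\begin{equation}\label{eq:compose}
[\log D(fg)]_\omega\le[\log Dg]_\omega+\max(1,\sup Dg)\,[\log Df]_\omega .
\end{equation}
If $g$ maps an interval of length at most $1$ onto itself then $Dg=1$
somewhere, and so $\sup Dg\le\exp(\omega(1)[\log Dg]_\omega)$.

\begin{lem}\label{lem:glue}
Let $\{I_\nu\}$ be closed subintervals of a compact interval, with
disjoint interiors. Let $f$ be the identity outside their union. Suppose
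that on each $I_\nu$ it is a $C^1$ diffeomorphism of $I_\nu$, with
derivative $1$ at both endpoints and $[\log Df]_\omega\le C$. Then $f$ is
a $C^1$ diffeomorphism with $[\log Df]_\omega\le2C$, and its derivative is
$1$ outside the interiors of the $I_\nu$.
\end{lem}

\begin{proof}
Let $\phi=\log Df$ on each $I_\nu$ and $\phi=0$ elsewhere. If $x\in I_\nu$
and $y\notin I_\nu$, an endpoint of $I_\nu$ lies between them, so
$|\phi(x)|\le C\omega(|x-y|)$. Hence $[\phi]_\omega\le2C$. The continuous
function $e^\phi-1$ has integral zero on each $I_\nu$ and vanishes
elsewhere. Therefore $f(x)-x$ is a primitive of $e^\phi-1$.
\end{proof}

\subsection{Small actions of virtually nilpotent groups}

Our goal in this subsection is the following.

\begin{prop}\label{prop:small}
Suppose $\omega$ satisfies $(*)$. Let $\Gamma$ be a nontrivial, virtually
nilpotent, poly-$\Z$ group with a finite symmetric generating set $S$, and
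let $\varepsilon>0$. Then $\Gamma$ acts faithfully on an interval of
length at most $\varepsilon$ by $C^{1,\omega}$ diffeomorphisms with
derivative $1$ at both endpoints, in such a way that
$[\log Df]_\omega\le\varepsilon$ for all $f\in S$.
\end{prop}

Here is the plan. As in the constructions of Pixton \cite{Pi}, Tsuboi
\cite{Ts} and Farb--Franks \cite{FF}, we represent the cosets of a
subnormal series by nested intervals in lexicographic order. The usual
next step is to choose the lengths of the smallest intervals and connect
these by maps tangent to the identity at their endpoints. This gives
H\"older realizations (see \cite{Pa,EK}), and with the moduli of
\cite{KK,KMST} it requires $\omega$ to be large at every scale. Condition
$(*)$ offers much less, since $\omega$ may be linear over exponentially
long ranges of scales.

We therefore subdivide each interval into the fundamental domains of a
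smooth flow. The only parameter attached to an interval is the speed of
its flow. A generator then pays two costs on each interval: one for
translating, and one for changing the speed. The first is negligible when
the speed is small enough. The second is zero as long as the speed is
kept constant. We lower the speeds only while the intervals have one of
the lengths supplied by $(*)$, and we lower them enough to last until the
next such length. Slowing down one level shrinks the intervals of all
deeper levels, so on each occasion the deepest level goes first.

We begin with the model flow. It comes from the familiar device of
flattening the affine group by an exponential change of coordinates.

\begin{lem}\label{lem:model}
There are an increasing smooth diffeomorphism $\psi:\R\to(0,1)$ and a
constant $C$ with the following properties.
\begin{enumerate}
\item The functions $\psi'$, $\psi''$, $(\log\psi')'$ and $(\log\psi')''$
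are bounded, and $\psi'(y)\ge C^{-1}(1+|y|)^{-2}$.
\item For $a,b\in\R$ the map $A_{a,b}(x)=\psi(e^a\psi^{-1}(x)+b)$ extends
to a smooth diffeomorphism of $[0,1]$ with derivative $1$ at both
endpoints. If $|a|+|b|\le1$, its $C^2$ distance from the identity is at
most $C(|a|+|b|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be the inverse of $Y(x)=e^{1/(1-x)}-e^{1/x}$, and put $V=1/Y'$.
The functions $V$ and $YV$ extend smoothly to $[0,1]$ and vanish to order
at least two at both endpoints. We have
\[
\psi'=V\circ\psi,\quad \psi''=(V'V)\circ\psi,\quad
(\log\psi')'=V'\circ\psi,\quad(\log\psi')''=(V''V)\circ\psi .
\]
Together with $Y'\le C(1+Y^2)$ this proves (1). The map $A_{a,b}$ is the
time $a$ map of the vector field $YV\,\partial_x$ followed by the time $b$
map of $V\partial_x$. It is thus smooth in $(a,b,x)\in\R^2\times[0,1]$,
and (2) follows.
\end{proof}

Next we set up the combinatorics. Fix a series
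$\Gamma=\Gamma_0\rhd\Gamma_1\rhd\dots\rhd\Gamma_k=1$, and elements
$\gamma_j\in\Gamma_j$ whose images generate the infinite cyclic groups
$\Gamma_j/\Gamma_{j+1}$. A left coset $B$ of $\Gamma_j$ is said to have
\emph{level} $j$. Choose in it an element $g_B$ of least word length, and
call this length $\|B\|$. For $j<k$ the \emph{children} of $B$ are the
cosets
\[
B_n=g_B\gamma_j^n\,\Gamma_{j+1},\qquad n\in\Z .
\]
Clearly $\|B\|\le\|B_n\|$, and $\|fB\|$ differs from $\|B\|$ by at most
$1$ when $f\in S$. For $g\in\Gamma$ we have
\[
g\,B_n=(gB)_{n+c(g,B)},
\]
where $c(g,B)\in\Z$ is the image of $g_{gB}^{-1}\,g\,g_B$ in
$\Gamma_j/\Gamma_{j+1}$.

\begin{lem}\label{lem:poly}
There is a constant $D\ge 1$ such that, for all $f\in S$, all $B$ of level
less than $k$ and all $n$,
\[
|c(f,B)|\le(2+\|B\|)^D,\qquad 2+|n|\le(2+\|B_n\|)^D .
\]
\end{lem}

\begin{proof}
Subgroups of a finitely generated nilpotent group are at most polynomially
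distorted \cite{Os}, and this property passes to finite extensions. So the
image in $\Z$ of an element of $\Gamma_j$ is bounded by a polynomial in
its length in $\Gamma$. Apply this to $g_{fB}^{-1}fg_B$, which has length
at most $2\|B\|+2$, and to $g_B^{-1}g_{B_n}$, which has length at most
$2\|B_n\|$.
\end{proof}

\begin{defn}
Suppose we are given a length $\ell\le1$, and a \emph{speed}
$\sigma_B\in(0,1]$ for each coset $B$ of level less than $k$. Define
smooth embeddings $\theta_B:[0,1]\to[0,\ell]$ by
\[
\theta_\Gamma(x)=\ell x,\qquad
\theta_{B_n}(x)=\theta_B\bigl(\psi(\sigma_B(n+x))\bigr),
\]
and let $I_B=\theta_B([0,1])$. For $g\in\Gamma$ put
\[
a(g,B)=\log(\sigma_{gB}/\sigma_B),\qquad b(g,B)=\sigma_{gB}\,c(g,B).
\]
\end{defn}

The intervals $I_{B_n}$ tile the interior of $I_B$. So the intervals of
any one level have disjoint interiors, and their union is dense in
$[0,\ell]$.

For $g\in\Gamma$ and $0\le j<k$, let $e_j(g)$ be the homeomorphism of
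$[0,\ell]$ which equals
\[
\theta_B\,A_{a(g,B),\,b(g,B)}\,\theta_B^{-1}
\]
on each $I_B$ of level $j$, and is the identity elsewhere. Set
\[
\hat g=e_0(g)\,e_1(g)\cdots e_{k-1}(g).
\]

\begin{lem}\label{lem:action}
The map $g\mapsto\hat g$ is a faithful action of $\Gamma$.
\end{lem}

\begin{proof}
We claim that $e_0(g)\cdots e_{j-1}(g)$ agrees with
$\theta_{gB}\theta_B^{-1}$ on each $I_B$ of level $j$. For $j=0$ both maps
are the identity. Assume the claim for $j$, let $B$ have level $j$, and
write $c=c(g,B)$. The map $e_j(g)$ sends $\theta_{B_n}(x)$ to
$\theta_B(\psi(\sigma_{gB}(n+c+x)))$. By the inductive hypothesis this
point is then sent to
\[
\theta_{gB}(\psi(\sigma_{gB}(n+c+x)))=\theta_{gB_n}(x).
\]
This proves the claim for $j+1$.

Taking $j=k$, we see that $\widehat{gh}$ and $\hat g\hat h$ agree on a
dense set, and that $\Gamma$ permutes the intervals of level $k$ freely.
\end{proof}

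\begin{lem}\label{lem:est}
There is a constant $C_0\ge1$, depending only on $k$, such that the
following hold for every choice of $\ell$ and of the speeds.
\begin{enumerate}
\item $|I_{B_n}|\ge C_0^{-1}\sigma_B(2+|n|)^{-2}|I_B|$.
\item Let $g\in\Gamma$ and $0<\delta\le1/\omega(1)$. Suppose that
\begin{equation}\label{eq:need}
|a(g,B)|+|b(g,B)|\le\delta\,\omega(|I_B|)
\end{equation}
for all $B$ of level less than $k$. Then $\hat g$ is a $C^1$
diffeomorphism with derivative $1$ at both endpoints, and
$[\log D\hat g]_\omega\le C_0\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The implied constants below depend only on $k$. Let
$\lambda_B=\log D\theta_B$. With $y=\sigma_B(n+x)$ we have
\[
\lambda_{B_n}(x)=\lambda_B(\psi(y))+\log\psi'(y)+\log\sigma_B .
\]
Since $\sigma_B\le1$, Lemma~\ref{lem:model}(1) and induction on the level
show that $\lambda_B'$ and $\lambda_B''$ are $O(1)$. In particular
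$D\theta_B$ is everywhere comparable to $|I_B|$. As $|y|\le|n|+1$, the
lower bound for $\psi'$ gives (1).

To prove (2), fix $B$ of level $j$. Let $A=A_{a(g,B),b(g,B)}$, let
$\eta\le1$ be the left side of (\ref{eq:need}), and let
$\phi=\log De_j(g)$ on $I_B$. Then
\[
\phi(\theta_B(x))=\lambda_B(Ax)-\lambda_B(x)+\log DA(x).
\]
This vanishes at $x=0$ and $x=1$, and by Lemma~\ref{lem:model}(2) its
derivative in $x$ is $O(\eta)$. So for $p,q\in I_B$ we get
\[
|\phi(p)-\phi(q)|\le O(\eta)\,\frac{|p-q|}{|I_B|}
\le O(\eta)\,\frac{\omega(|p-q|)}{\omega(|I_B|)}
\le O(\delta)\,\omega(|p-q|).
\]
By Lemma~\ref{lem:glue} each $e_j(g)$ is a $C^1$ diffeomorphism with
derivative $1$ at $0$ and $\ell$, and $[\log De_j(g)]_\omega=O(\delta)$.
Now apply (\ref{eq:compose}).
\end{proof}

It remains to choose speeds for which (\ref{eq:need}) holds. The next
lemma is the only place in the construction where $(*)$ is used.

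\begin{lem}\label{lem:scales}
Suppose $\omega$ satisfies $(*)$, and let $E\ge1$. There is a sequence of
integers $R_1,R_2,\dots$, with $R_1$ as large as we please, such that for
all $m$
\[
R_{m+1}\ge(k+1)R_m,\qquad \log R_{m+1}\le R_m^{1/2},\qquad
\omega(R_m^{-E})\ge R_m^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $R$ be large, and apply $(*)$ with $\beta=1/(4E)$ and
$t=\exp(-R^{1/2})$. Write the resulting $s$ as $x^{-E}$. Then
\[
\log x\le R^{1/2},\qquad
\omega(1)\ge\omega(x^{-E})\ge x^{-1/4}R^{1/2}.
\]
In particular $x\ge R^2/\omega(1)^4$. So for large $R$ the integer
$R'=\lfloor x\rfloor$ satisfies $R'\ge(k+1)R$ and $\log R'\le R^{1/2}$.
Moreover
\[
\omega(R'^{-E})\ge x^{-1/4}R^{1/2}\ge R'^{-1/4}.
\]
Start from any large $R_0$ and iterate the passage from $R$ to $R'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Define constants inductively by
\[
E_j=2+4kD+\sum_{i<j}K_i,\qquad K_j=E_j+2D+1 .
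\]
Take the sequence of Lemma~\ref{lem:scales} for $E=E_k$, with
$R_1\ge\max(C_0^k,k+4)$. For $0\le j<k$ and $m\ge1$ consider the window
\[
W_{m,j}=[\,(k-j)R_m,\ (k-j+1)R_m\,].
\]
The windows have disjoint interiors. They are ordered first by $m$, and
for equal $m$ the larger $j$ comes earlier.

Let $v_j:\R\to\R$ be the continuous nondecreasing function which rises
linearly from $\log R_m$ to $\log R_{m+1}$ on each $W_{m,j}$, and is
locally constant off these windows. We put $\ell=1/R_1$ and
\[
\sigma_B=\exp\bigl(-K_jv_j(\|B\|)\bigr)\qquad\text{for $B$ of level $j$.}
\]

Fix $f\in S$ and a coset $B$ of level $j<k$, and let $r=\|B\|$. The
ancestors of $B$ have norm at most $r$. So Lemmas~\ref{lem:poly} and
\ref{lem:est}(1) give
\[
\log\frac1{|I_B|}\le k\log C_0+\log R_1+2kD\log(2+r)+\sum_{i<j}K_iv_i(r).
\]
Consequently
\begin{equation}\label{eq:length}
|I_B|\ge e^{-E_j\rho}
\end{equation}
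for every number $\rho$ such that
\begin{equation}\label{eq:rho}
\rho\ge\log R_1,\qquad 2\rho\ge\log(2+r),\qquad
\rho\ge v_i(r)\ \text{ for all } i<j .
\end{equation}

\medskip\noindent
\emph{The cost of translating.} We check that $\rho=v_j(r-1)$ satisfies
(\ref{eq:rho}). The first inequality is clear. For the second, let $m$ be
least with $r-1<(k-j+1)R_m$. Then $\rho\ge\log R_m$, while
$2+r\le3+(k+1)R_m\le R_m^2$.

For the third, we may assume that $\log R_m<v_i(r)\le\log R_{m+1}$ for
some $m$. Then $r>(k-i)R_m\ge(k-j+1)R_m$. As $r$ is an integer, $r-1$ is
at or beyond the right end of $W_{m,j}$, so $\rho\ge\log R_{m+1}$.

Since $\|fB\|\ge r-1$, Lemma~\ref{lem:poly} and (\ref{eq:length}) now
yield
\[
|b(f,B)|\le e^{-K_j\rho}\,e^{2D\rho}=e^{-\rho}e^{-E_j\rho}
\le\frac{|I_B|}{R_1}\le\frac{\omega(|I_B|)}{R_1\,\omega(1)} .
\]

\medskip\noindent
\emph{The cost of changing speed.} The integers $r$ and $\|fB\|$ differ by
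at most $1$. So $a(f,B)=0$ unless both lie in some window $W_{m,j}$, and
in that case
\[
|a(f,B)|\le K_j\,\frac{\log R_{m+1}}{R_m}\le K_jR_m^{-1/2}.
\]
On this window $v_i=\log R_m$ for all $i<j$, because the window $W_{m,i}$
comes later. Hence $\rho=\log R_m$ satisfies (\ref{eq:rho}). Then
(\ref{eq:length}) gives
$\omega(|I_B|)\ge\omega(R_m^{-E})\ge R_m^{-1/4}$, and so
\[
|a(f,B)|\le K_jR_1^{-1/4}\,\omega(|I_B|).
\]

\medskip
Thus (\ref{eq:need}) holds for all $f\in S$ with
$\delta=K_{k-1}R_1^{-1/4}+(R_1\omega(1))^{-1}$. Both $\delta$ and $\ell$
tend to zero as $R_1\to\infty$. Lemmas~\ref{lem:action} and
\ref{lem:est}(2) complete the proof.
\end{proof}

\subsection{Passing to residual properties}

We now place the actions of different quotients side by side. This step is
due to Farb and Franks \cite[\S2.4]{FF} in class $C^1$. It depends on
having small generators on arbitrarily short intervals.

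\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $S$ be a finite symmetric generating set of $G$, and list the
nontrivial elements of $G$ as $g_1,g_2,\dots$. For each $m$ choose a
virtually nilpotent, poly-$\Z$ quotient in which $g_m$ survives. Apply
Proposition~\ref{prop:small} to it, with the image of $S$ and with
$\varepsilon=2^{-m}$.

Translate the resulting intervals so that they lie in $I$ with disjoint
interiors, and let $G$ act trivially outside them. The action is faithful.
By Lemma~\ref{lem:glue} the elements of $S$, and hence of $G$, act by
$C^{1,\omega}$ diffeomorphisms with derivative $1$ at $0$ and $1$. We may
therefore identify $0$ with $1$ to get an action on $S^1$, or extend by
the identity to get an action on $\R$.
\end{proof}

\subsection{The Grigorchuk--Mach\`\i\ group}\label{sec:GM}

This is the group $H$ generated by the following four bijections of the
set of one-sided sequences of integers. Write a sequence as $(n,w)$, where
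$n$ is its first term, and define recursively
\[
\begin{array}{llll}
a(n,w)=(n+1,w),&&&\\
b(n,w)=(n,aw),& c(n,w)=(n,aw),& d(n,w)=(n,w)&\text{ for $n$ even},\\
b(n,w)=(n,cw),& c(n,w)=(n,dw),& d(n,w)=(n,bw)&\text{ for $n$ odd}.
\end{array}
\]
It preserves the lexicographic order, so it is left-orderable. It has
intermediate growth \cite{Gr,GM}; see also \cite{N1}.

\begin{lem}\label{lem:GM}
The group $H$ satisfies the hypothesis of Theorem~\ref{thm:exist}.
\end{lem}

\begin{proof}
Let $H_k$ be the image of $H$ under its action on the first $k$ terms.
Every nontrivial element of $H$ survives in some $H_k$. An element of $H$
changes each term by an integer which depends only on the preceding terms.
So $H_k$ has a finite normal series with torsion-free abelian factors.
Being solvable of subexponential growth, $H_k$ is virtually nilpotent.
The factors are therefore finitely generated, and $H_k$ is poly-$\Z$.
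\end{proof}

\section{Restrictions on $C^{1,\omega}$ actions}

We turn to Theorem~\ref{thm:rigid}. We follow the scheme of Navas
\cite{N1}: one finds nested intervals whose ratio of lengths must tend to
zero along an orbit, and a path in the orbit along which that ratio cannot
decay quickly. With a H\"older modulus the distortion along the whole path
is bounded. Here it need not be, and we stop the path when it reaches a
scale at which $(*)$ fails.

\subsection{Groups without free subsemigroups}

We need two known results. In the first, finite generation is due to
Longobardi, Maj and Rhemtulla \cite{LMR}, and the solvable case to
Rosenblatt \cite{Ro}.

\begin{theorem}\label{thm:LMR}
Let $G$ be a finitely generated group without free subsemigroups. Then
every term $G^{(i)}$ of the derived series is finitely generated. If $G$
is solvable, it is virtually nilpotent.
\end{theorem}

The second goes back to Plante, Solodov and Beklaryan; see
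\cite[\S2.2.5]{N2}.

\begin{theorem}\label{thm:measure}
Let $G$ be a finitely generated group without free subsemigroups, acting
on an open interval $J$ with no global fixed point. Then $G$ preserves a
nonzero Radon measure on $J$. The associated translation number is a
nontrivial homomorphism $G\to\R$. Its kernel consists of the elements
having a fixed point in $J$, and it fixes the support of the measure
pointwise.
\end{theorem}

In this situation every generating set contains an element with no fixed
point in $J$. Also the support of the measure is invariant, so it
accumulates at both ends of $J$, and hence so does $\Fix(G^{(1)})$.

\subsection{Blocks}\label{sec:blocks}

In this subsection and the next, $G$ is a nontrivial finitely generated
subgroup of $\Diff^{1,\omega}(I)$ without free subsemigroups. Fix finite
generating sets $S_i$ of the groups $G^{(i)}$, with $S=S_0$ symmetric. Put
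\[
P_k=\prod_{i<k}|S_i|,\qquad L_k=\sum_{i<k}\ \max_{h\in S_i}\|h\|,
\]
where $\|h\|$ is the word length with respect to $S$.

\begin{defn}
A \emph{block of level} $i$ is a component of $I\setminus\Fix(G^{(i)})$. A
\emph{block of level} $\infty$ is an interval of positive length which is
the intersection of a nested sequence of blocks, one of each finite level.
\end{defn}

The blocks of a given level are pairwise disjoint and are permuted by $G$,
and $G^{(i)}$ preserves each block of level $i$. Let $J$ be such a block.
By Theorem~\ref{thm:measure} some $h\in S_i$ has no fixed point in $J$,
and each block $J'\subset J$ of level $i+1$ has its closure in $J$. The
blocks $h^mJ'$, $m\in\Z$, are then pairwise disjoint.

\begin{lem}\label{lem:ratio}
For each finite $k$ there is a constant $C_k$ such that any two blocks
$J'\subset J$, of levels $k+1$ and $k$, satisfy
\[
|J'|/|J|\le C_k\,\omega(|J|).
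\]
\end{lem}

\begin{proof}
Choose $h\in S_k$ with no fixed point in $J$. As $h$ preserves $J$, its
derivative equals $1$ somewhere in $J$. So $|Dh-1|\le C_k\omega(|J|)$ on
$J$, where $C_k$ depends only on the finite set $S_k$. Thus $h$ moves
points of $J$ by at most $C_k\omega(|J|)\,|J|$. On the other hand $hJ'$ is
disjoint from $J'$, so $h$ moves an endpoint of $J'$ by at least $|J'|$.
\end{proof}

\begin{lem}\label{lem:distinct}
Let $B$ be a block of level at least $k$, and for $i\le k$ let $J_i$ be
the block of level $i$ containing it. For $i<k$ let $h_i\in S_i$ have no
fixed point in $J_i$. Then the blocks
\[
h_0^{m_0}h_1^{m_1}\cdots h_{k-1}^{m_{k-1}}B,\qquad
(m_0,\dots,m_{k-1})\in\Z^k,
\]
are distinct.
\end{lem}

\begin{proof}
The elements $h_1,\dots,h_{k-1}$ preserve $J_1$. So the displayed block
lies in $h_0^{m_0}J_1$, and this determines $m_0$. Cancel $h_0^{m_0}$ and
repeat the argument with $J_2$, and so on.
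\end{proof}

\subsection{Paths with summable lengths}

A \emph{path} is a sequence $g_0=1,g_1,g_2,\dots$ in $G$ with
$g_{n+1}g_n^{-1}\in S$. Put $K=\max_{f\in S}[\log Df]_\omega$. By the
chain rule, for any interval $J$ and any $x,y\in J$,
\begin{equation}\label{eq:dist}
\Bigl|\log\frac{Dg_n(x)}{Dg_n(y)}\Bigr|\le K\sum_{p<n}\omega(|g_pJ|).
\end{equation}
The idea of making such sums finite by choosing the path at random is due
to Deroin, Kleptsyn and Navas \cite{DKN}. We use the following version, in
which the dimension of the random walk may increase with time.

\begin{lem}\label{lem:path}
Let $k_1\le k_2\le\cdots$ be positive integers, and let $\mu$ be a modulus
such that
\begin{equation}\label{eq:sum}
\sum_{j\ge1}2^{j}L_{k_{j+1}}\,
\mu\bigl(P_{k_{j+1}}2^{-jk_j}\bigr)<\infty .
\end{equation}
Then for every block $J$ of level at least $\sup_jk_j$ there is a path
with $\sum_n\mu(|g_nJ|)<\infty$.
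\end{lem}

\begin{proof}
We build the path in rounds. Suppose that at the start of round $j$ the
block $J$ has been carried to $B$. By some fixed rule choose elements
$h_i\in S_i$, $i<k_j$, as in Lemma~\ref{lem:distinct}. Choose exponents
$m_i\in\{1,\dots,2^j\}$ uniformly, independently of each other and of the
past. Spell each $h_i$ as a shortest word in $S$, and apply
\[
h_0^{m_0}\cdots h_{k_j-1}^{m_{k_j-1}}
\]
one letter at a time. This takes at least one and at most $2^jL_{k_j}$
steps. By Lemma~\ref{lem:distinct}, the block $B^*$ reached at the end of
round $j$ takes each possible value with probability at most $2^{-jk_j}$.

Now fix the exponents of round $j+1$, and a step number within that round.
If the round has not yet ended, the current block is $wB^*$, where $w$
depends only on the choice of the $h_i$. So there are at most
$P_{k_{j+1}}$ possibilities for $w$. Each $w$ permutes the blocks, whose
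total length is at most $1$. Hence the expected length of the current
block, counted as $0$ if the round has ended, is at most
$P_{k_{j+1}}2^{-jk_j}$.

By Jensen's inequality, the expected contribution of round $j+1$ to
$\sum_n\mu(|g_nJ|)$ is at most twice the $j$th term of (\ref{eq:sum}). The
sum is therefore finite almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

{\bf Theorem \ref{thm:rigid}}
{\em Suppose $\omega$ does not satisfy $(*)$. Then every finitely
generated subgroup of $\Diff^{1,\omega}(M)$ without free subsemigroups is
virtually nilpotent, and is solvable of derived length bounded in terms of
$\omega$.}

\begin{proof}
There are a $\beta>0$ and a set $T\subset(0,1)$ accumulating at $0$ such
that $\omega(s)<s^\beta\log(1/t)$ whenever $t\in T$ and $t\le s\le1$. Take
the geometric mean of this bound with $\omega(s)\le\omega(1)$. With
$\gamma=\min(\beta/2,1)$ and $C=\omega(1)^{1/2}$ we obtain
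\begin{equation}\label{eq:fail}
\omega(s)\le C\,s^\gamma\sqrt{\log(1/t)}\qquad(t\in T,\ t\le s\le1).
\end{equation}
Fix an integer $k>1/\gamma$, and let $G$ be a subgroup as in the
statement. By Theorem~\ref{thm:LMR} it is enough to bound its derived
length.

\medskip\noindent
\emph{The case $M=I$.} We show that $G^{(k+1)}=1$. If not, there are
blocks $J'\subset J$ of levels $k+1$ and $k$. Since $k\gamma>1$, condition
(\ref{eq:sum}) holds for $\mu(s)=s^\gamma$ and the constant sequence
$k_j=k$. So there is a path with
\[
\Lambda=\sum_n|g_nJ|^\gamma<\infty .
\]
Given $t\in T$, let $N$ be the first index with $|g_NJ|<t$. Then
(\ref{eq:fail}) applies to $s=|g_pJ|$ for all $p<N$, and (\ref{eq:dist})
gives
\[
\frac{|g_NJ'|}{|g_NJ|}\ \ge\ \frac{|J'|}{|J|}\,
\exp\Bigl(-KC\Lambda\sqrt{\log(1/t)}\Bigr).
\]
But Lemma~\ref{lem:ratio}, together with (\ref{eq:fail}) for $s=t$, gives
\[
\frac{|g_NJ'|}{|g_NJ|}\ \le\ C_k\,\omega(t)\ \le\
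C_kC\,t^\gamma\sqrt{\log(1/t)} .
\]
None of the constants depends on $t$, so these bounds are incompatible for
small $t\in T$. After an affine rescaling the same conclusion holds on any
compact interval.

\medskip\noindent
\emph{The cases $M=S^1$ and $M=\R$.} The group $G^{(1)}$ is finitely
generated by Theorem~\ref{thm:LMR}. On the circle, $G$ preserves a
probability measure, since it has no nonabelian free subgroup \cite{Ma}.
The rotation number is then a homomorphism, so $G^{(1)}$ fixes the support
of the measure. Cutting at a fixed point, we get an action of $G^{(1)}$ on
a compact interval.

On the line, apply Theorem~\ref{thm:measure} to each component of
$\R\setminus\Fix(G)$. It shows that all components of
$\R\setminus\Fix(G^{(1)})$ are bounded, and $G^{(1)}$ acts on the closure
of each. In either case the result for the interval gives $G^{(k+2)}=1$.
\end{proof}

Theorem~\ref{thm:main} follows at once. Theorem~\ref{thm:exist} and
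Lemma~\ref{lem:GM} show that (1) implies (2). The implications from (2) to
(3) and from (3) to (4) are clear. Finally Theorem~\ref{thm:rigid} shows
that (4) implies (1).

\subsection{Two examples}\label{sec:examples}

Let $s_i$ decrease to $0$, and let $\eta_i>0$ satisfy $\eta_1\le1/2$ and
$\eta_{i+1}\le\eta_i/2$. Then
\[
\omega(t)=\sum_{i\ge1}\eta_i\min(1,t/s_i)
\]
is a modulus, and for all $i$ and $t$ we have
\[
\omega(s_i)\ge\eta_i,\qquad \omega(t)\le t/s_i+2\eta_{i+1}.
\]

First let $\mu$ be any modulus. Take $\eta_i=\mu(s_i)$, with the $s_i<1/2$
decreasing so fast that, in addition, $\eta_{i+1}\le\exp(-s_i^{-2})$. For
$t=\eta_{i+1}$ and all $s\ge t$ we get
\[
\omega(s)\le s\,(1/s_i+2)<s\log(1/t).
\]
So $(*)$ fails, although $\omega(s_i)\ge\mu(s_i)$ for every $i$. If $\mu$
is weaker than H\"older, then $\omega$ is not $O(t^\alpha)$ for any
$\alpha>0$, and yet $\Diff^{1,\omega}(M)$ contains no group of
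intermediate growth.

Next take $s_1=\eta_1=1/2$, $\eta_{i+1}=s_i^2$ and $s_{i+1}=s_i^{2i}$.
Then $\omega(t)\le3\sqrt t$ at the points $t=s_i^2$. If $i\ge 2$ and
$s_{i+1}<t\le s_i$, we have $\omega(s_i)\ge s_i^{1/(i-1)}$ and
$\log(1/t)\le2i\log(1/s_i)$. Since $s_i\le2^{-i}$, condition $(*)$ holds
with $s=s_i$.

\section{Groups which reach the threshold}\label{sec:which}

We finish by proving Theorem~\ref{thm:which}. The new ingredient is that a
block of infinite level is incompatible with a modulus which depends only
on the abstract group.

\begin{prop}\label{prop:noblock}
Let $G$ be a nontrivial finitely generated group without free
subsemigroups. There is a modulus $\omega$, weaker than H\"older, such
that no embedding of $G$ in $\Diff^{1,\omega}(I)$ has a block of level
$\infty$.
\end{prop}

\begin{proof}
The numbers $P_k$ and $L_k$ of \S\ref{sec:blocks} do not depend on an
action. Let $k_j$ tend to infinity so slowly that $P_{k_{j+1}}$ and
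$L_{k_{j+1}}$ are at most $2^j$ for all large $j$. Then for each integer
$q\ge1$ the sum (\ref{eq:sum}) for $\mu(t)=t^{1/q}$ has a finite value
$a_q$. The modulus
\[
\omega(t)=\sum_{q\ge1}\frac{t^{1/q}}{2^q(1+a_q)}
\]
is weaker than H\"older, and it also satisfies (\ref{eq:sum}).

Suppose some embedding in $\Diff^{1,\omega}(I)$ has a block
$J=\bigcap_kJ_k$ of level $\infty$, where $J_k$ has level $k$. By
Lemma~\ref{lem:path} there is a path with
$\Lambda=\sum_n\omega(|g_nJ|)<\infty$. Choose $k$ so large that
\[
|J_k|-|J|\le e^{-2K\Lambda}|J| .
\]
We claim that $|g_nJ_k|\le2|g_nJ|$ for all $n$. The argument is that of
Schwartz \cite{Sc}. If the claim holds for all indices less than $n$, then
by (\ref{eq:dist}) the oscillation of $\log Dg_n$ on $J_k$ is at most
$2K\Lambda$. Our choice of $k$ then gives the claim for $n$.

It follows that $|g_nJ_k|\to0$, while
$|g_nJ_{k+1}|\ge|g_nJ|\ge|g_nJ_k|/2$. This contradicts
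Lemma~\ref{lem:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:which}]
By Theorem~\ref{thm:LMR} every poly-$\Z$ quotient of $G$ is virtually
nilpotent. So (1) implies (2) by Theorem~\ref{thm:exist}. Clearly (2)
implies (3).

Assume (3), with $G$ nontrivial, and embed $G$ in $\Diff^{1,\omega}(I)$
for the modulus of Proposition~\ref{prop:noblock}. Given $g\ne1$, take an
open interval $U$ containing no fixed point of $g$. If $U$ missed
$\Fix(G^{(k)})$ for every $k$, it would lie in a block of level $\infty$.
So for some $k$ the element $g$ acts nontrivially on the $G$-invariant
ordered set $\Fix(G^{(k)})$.

The image of $G$ in the automorphism group of this ordered set is solvable
and left-orderable. By Theorem~\ref{thm:LMR} it is virtually nilpotent,
hence polycyclic. Left-orderable polycyclic groups are poly-$\Z$
\cite{Rh}, and (1) follows.

For the last assertion, reduce the sequences of \S\ref{sec:GM} modulo $2$.
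This maps $H$ onto the first Grigorchuk group $\bar H$. Let $X$ be the
orbit of $(1,1,\dots)$ under $\bar H$, which is infinite. Let $N$ be the
integer Heisenberg group, and form the permutational wreath product
\[
W=N\wr_XH=\Bigl(\bigoplus_XN\Bigr)\rtimes H .
\]
This group is finitely generated, and it is left-orderable because
$\bigoplus_XN$ and $H$ are. It contains $H$, and it embeds in
$(N\wr_X\bar H)\times H$. Bartholdi and Erschler \cite{BE} proved that
$N\wr_X\bar H$ has subexponential growth. So $W$ has intermediate growth.

The kernel of any homomorphism from $W$ to a finite group contains an
element $h\in H$ which moves the base point of $X$. The copy of $N$ at the
base point commutes with its conjugate by $h$, so its image is abelian.
Hence $W$ is not residually finite. As poly-$\Z$ groups are residually
finite, $W$ is not residually poly-$\Z$.
\end{proof}

\begin{thebibliography}{KMST}

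\bibitem[BE]{BE}
L. Bartholdi and A. Erschler, Growth of permutational extensions,
{\em Invent. Math.} {\bf 189} (2012), 431--455.

\bibitem[DKN]{DKN}
B. Deroin, V. Kleptsyn and A. Navas, Sur la dynamique unidimensionnelle en
r\'egularit\'e interm\'ediaire, {\em Acta Math.} {\bf 199} (2007),
199--262.

\bibitem[EK]{EK}
M. Escayola and V. Kleptsyn, Critical regularity of nilpotent groups
acting on one-dimensional compact manifolds, arXiv:2603.28185.

\bibitem[FF]{FF}
B. Farb and J. Franks, Groups of homeomorphisms of one-manifolds, III:
Nilpotent subgroups, {\em Ergodic Theory Dynam. Systems} {\bf 23} (2003),
1467--1484; arXiv:math/0108091.

\bibitem[Gr]{Gr}
R. Grigorchuk, On the growth degrees of $p$-groups and torsion-free
groups, {\em Mat. Sb.} {\bf 126} (1985), 194--214.

\bibitem[GM]{GM}
R. Grigorchuk and A. Mach\`\i, On a group of intermediate growth that acts
on a line by homeomorphisms, {\em Math. Notes} {\bf 53} (1993), 146--157.

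\bibitem[KK]{KK}
S.-h. Kim and T. Koberda, Integrability of moduli and regularity of Denjoy
counterexamples, {\em Discrete Contin. Dyn. Syst.} {\bf 40} (2020),
6061--6088.

\bibitem[KMST]{KMST}
S.-h. Kim, N. Matte Bon, M. de la Salle and M. Triestino, Subexponential
growth and $C^1$ actions on one-manifolds, arXiv:2410.02614.

\bibitem[LMR]{LMR}
P. Longobardi, M. Maj and A. Rhemtulla, Groups with no free subsemigroups,
{\em Trans. Amer. Math. Soc.} {\bf 347} (1995), 1419--1427.

\bibitem[Ma]{Ma}
G. Margulis, Free subgroups of the homeomorphism group of the circle,
{\em C. R. Acad. Sci. Paris} {\bf 331} (2000), 669--674.

\bibitem[N1]{N1}
A. Navas, Growth of groups and diffeomorphisms of the interval,
{\em Geom. Funct. Anal.} {\bf 18} (2008), 988--1028.

\bibitem[N2]{N2}
A. Navas, {\em Groups of circle diffeomorphisms}, University of Chicago
Press, 2011.

\bibitem[Os]{Os}
D. Osin, Subgroup distortions in nilpotent groups, {\em Comm. Algebra}
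{\bf 29} (2001), 5439--5463.

\bibitem[Pa]{Pa}
K. Parkhe, Nilpotent dynamics in dimension one: structure and smoothness,
{\em Ergodic Theory Dynam. Systems} {\bf 36} (2016), 2258--2272.

\bibitem[Pi]{Pi}
D. Pixton, Nonsmoothable, unstable group actions,
{\em Trans. Amer. Math. Soc.} {\bf 229} (1977), 259--268.

\bibitem[Rh]{Rh}
A. Rhemtulla, Polycyclic right-ordered groups, in {\em Algebra, Carbondale
1980}, Lecture Notes in Math. {\bf 848}, Springer, 1981, 230--234.

\bibitem[Ro]{Ro}
J. Rosenblatt, Invariant measures and growth conditions,
{\em Trans. Amer. Math. Soc.} {\bf 193} (1974), 33--53.

\bibitem[Sc]{Sc}
A. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed
two-dimensional manifolds, {\em Amer. J. Math.} {\bf 85} (1963), 453--458.

\bibitem[Ts]{Ts}
T. Tsuboi, Homological and dynamical study on certain groups of Lipschitz
homeomorphisms of the circle, {\em J. Math. Soc. Japan} {\bf 47} (1995),
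1--30.

\end{thebibliography}
\end{document}
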